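\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Tur\'an's theorem with two colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a red graph and a blue graph on the same vertices, we ask how dense they must be to contain every red--blue colouring of $K_{k+1}$. We show that, for all sufficiently large $k$, it suffices that each of them exceeds Tur\'an's bound, as conjectured by Diwan and Mubayi.
\end{abstract}

\section{Introduction}

Tur\'an's theorem \cite{T} says that a graph with $n$ vertices and more than $(1-1/k)n^2/2$ edges contains $K_{k+1}$. Several authors have asked what happens when the edges of the clique must come from different graphs on one vertex set. Keevash, Saks, Sudakov and Verstra\"ete \cite{KSSV} looked for cliques whose edges all come from distinct graphs. Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v S\'amal \cite{A} showed that Tur\'an's bound, imposed on each of three graphs, does not force such a triangle. Marchant and Thomason \cite{MT} studied two colours under a condition on a weighted sum of the two sizes.

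Here we have two graphs and a prescribed pattern. Let $G_r$ and $G_b$ be graphs on the same $n$ vertices, possibly with common edges, and let $H$ be a red--blue colouring of $K_{k+1}$. A \emph{copy} of $H$ is an injection that maps red edges to edges of $G_r$ and blue edges to edges of $G_b$. We call $H$ \emph{unavoidable} if, for every $n$, it has a copy whenever both graphs have more than $(1-1/k)n^2/2$ edges. No smaller density would do, since both graphs may be the Tur\'an graph.

Some small colourings are avoidable. Let $H$ consist of two red copies of $K_t$ with all edges between them blue. Take one part that spans only red edges and $t-1$ parts that span only blue edges, and join different parts in both colours. Each red $K_t$ must meet the first part, so there is no copy of $H$. For suitable part sizes both graphs have density $1-(1+\sqrt{t-1})^{-2}$, which exceeds $1-1/(2t-1)$ for $t=2,3,4$. Diwan and Mubayi \cite{DM} conjectured that exceptions occur only at these three orders.

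\begin{conj}[Diwan and Mubayi]\label{conj}
If $k+1\notin\{4,6,8\}$, then every red--blue colouring of $K_{k+1}$ is unavoidable.
\end{conj}

They settled the cliques of order at most five, and they proved the following.

\begin{thm}[Diwan and Mubayi \cite{DM}]
Every colouring of $K_{k+1}$ with a monochromatic $K_k$ is unavoidable.
\end{thm}

We know of no later result on the conjecture itself. An approximate version, for colourings of $K_{(1-o(1))k}$, can be read off from a theorem on independent transversals due to Glock and Sudakov \cite{GS} and to Kang and Kelly \cite{KK}. Our main result is exact.

\begin{thm}\label{main}
There exists $k_0$ such that, for every $k\ge k_0$, every red--blue colouring of $K_{k+1}$ is unavoidable.
\end{thm}

This proves Conjecture~\ref{conj} for all but finitely many $k$, with no restriction on $n$. We do not compute $k_0$, and the remaining small values of $k$ stay open.

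Our method comes from work on triangular edges. F\"uredi and Maleki \cite{FM} extended the weight shifting of Motzkin and Straus \cite{MS} so that it controls two parameters at once. Gruslys and Letzter \cite{GL} made this exact by compressing the graph into few classes of clones and by exchanging one parameter for the other at a controlled rate. Our two parameters are the sizes of $G_r$ and $G_b$. We let the exchange rate vary slowly with their difference, and this compresses $G_r$ to a complete multipartite graph while keeping control of $G_b$.

\subsection{Structure of the paper}

Section~\ref{overview} divides the colourings into three ranges and states a theorem for each. Section~\ref{tools} collects the tools. The three theorems are proved in Sections~\ref{mono}, \ref{bip} and \ref{mid}, and Section~\ref{end} contains open problems.

\section{Overview}\label{overview}

Write $\nu$ for the size of a largest blue matching in $H$. A triangle of $H$ is \emph{odd} or \emph{even} according to its number of blue edges. Exchanging the colours exchanges the two parities.

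The first range consists of the colourings that are nearly a red clique.

\begin{thm}\label{thmA}
There is $\delta>0$ such that, for large $k$, every $H$ with $\nu\le\delta k$ is unavoidable.
\end{thm}

In the second range the blue graph is nearly complete bipartite, possibly with a very small side.

\begin{thm}\label{thmB}
For every $\delta>0$ there is $\eps>0$ such that the following holds for large $k$. If $\nu\ge\delta k$ and some vertex of $H$ lies in at most $\eps k^2$ odd triangles, then $H$ is unavoidable.
\end{thm}

The third range contains everything else.

\begin{thm}\label{thmC}
For every $\eps>0$ and large $k$, if every vertex of $H$ lies in at least $\eps k^2$ triangles of each parity, then $H$ is unavoidable.
\end{thm}

These theorems and their versions with the colours exchanged imply Theorem~\ref{main}.

In the first two ranges we compress $G_r$ and choose one vertex from each of its parts. If there are too few parts, an exact count shows that enough of them can hold both ends of a blue edge. In the third range a random partial embedding gains room unless $G_r$ and $G_b$ nearly coincide, and we treat that case by a local search.

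\section{Tools}\label{tools}

\subsection{Notation}

We prove each theorem by contradiction. So we consider a sequence of counterexamples $(G_r,G_b,H)$ with $k\to\infty$, and asymptotic notation refers to this sequence. We pass to subsequences without comment.

Vertices of $H$ are called \emph{roles}, and vertices of the host graphs are called \emph{points}. Two points are \emph{$A$-adjacent} if they are not joined in $G_r$, and \emph{$B$-adjacent} if they are not joined in $G_b$. In particular, each point is $A$-adjacent and $B$-adjacent to itself. The neighbourhoods are denoted by $N_A(y)$ and $N_B(y)$. A pair is \emph{double}, \emph{single} or \emph{clean} if it is adjacent in both, one or neither of these senses. A set is \emph{clean} if its distinct points form clean pairs.

For roles $u,v$ put $M_{uv}=A$ if $uv$ is red and $M_{uv}=B$ if it is blue. A copy of $H$ is then a map under which the images of $u$ and $v$ are never $M_{uv}$-adjacent. Such a map is automatically injective. In particular, there is no clean set of size $k+1$.

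When a set $Z$ of points is understood, we write $d_A(y)=|N_A(y)\cap Z|$ and $d_B(y)=|N_B(y)\cap Z|$. The graph of $B$-adjacent pairs of distinct points of $Z$ is $B[Z]$, and $e_B(Z)$ is its number of edges.

\subsection{Weighted graphs}

Given non-negative weights $x_y$ on the points, let $x(S)$ be the weight of a set $S$, and put $a(y)=x(N_A(y))$ and $b(y)=x(N_B(y))$. An ordered pair $(y,z)$ has weight $x_yx_z$. It is an \emph{$A$-edge} if $y$ and $z$ are $A$-adjacent, and \emph{$B$-edges} are defined similarly. \emph{Almost every} point or edge means all but a set of weight $o(k)$. We also treat $A$ and $B$ as $0/1$ matrices.

A \emph{weighting} is a weight function of total weight $k$. Its two parameters are
\[
\alpha=\frac1k\sum_y x_ya(y),\qquad \beta=\frac1k\sum_y x_yb(y).
\]
The assumption on $G_r$ and $G_b$ says precisely that the uniform weighting $x^0$ has $\alpha,\beta<1$.

\begin{obs}\label{pick}
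Every set of weight at least $\eps k$ contains a clean set of at least $\eps^2k/(4\alpha+4\beta)$ points, each satisfying $a+b\le 2(\alpha+\beta)/\eps$.
\end{obs}

Indeed, the points that violate the last inequality weigh at most $\eps k/2$, and we can choose greedily among the others.

The next lemma is a weighted form of the argument of Caro \cite{C} and Wei \cite{W}.

\begin{lem}\label{random}
Let $L$ be a reflexive symmetric relation on a set of points with positive weights, and let $0\le\pi(y)\le 1/x(N_L(y))$. There is a random $L$-independent set $Z$ with
\[
\Pr(y\in Z)=\pi(y)x_y,\qquad \Pr(y_1,\dots,y_r\in Z)\le r!\prod_i\pi(y_i)x_{y_i}
\]
for distinct $y_1,\dots,y_r$. The events $y\in Z$ and $z\in Z$ are independent if $N_L(y)\cap N_L(z)=\emptyset$.
\end{lem}

\begin{proof}
Give each point $y$ an independent exponential clock of rate $x_y$. If this clock is the first to ring in $N_L(y)$, put $y$ in $Z$ with probability $\pi(y)x(N_L(y))$. For the inequality, sum over the order in which $y_1,\dots,y_r$ ring and use memorylessness.
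\end{proof}

\subsection{Compressed weightings}

In the following lemma $g'$ is the rate at which $\beta$ is exchanged for $\alpha$.

\begin{lem}\label{compress}
Let $g$ be convex, continuously differentiable and piecewise smooth, with $0<g'\le o(1)$ and $g''\le k(g')^2/10$. Let $x$ be a weighting that locally minimises $\alpha+g(\beta-\alpha)$. Put $p=g'(\beta-\alpha)$ and $c=(1-p)\alpha+p\beta$, and suppose that $c\le1+o(1)$. Then, on the support of $x$,
\begin{equation}\label{level}
(1-p)a(y)+pb(y)=c,
\end{equation}
and $A$ is an equivalence relation.
\end{lem}

\begin{proof}
Shifting weight between two points of the support shows that the left-hand side of \eqref{level} is constant. Averaging identifies the constant. In particular $a\le1+o(1)$.

Suppose that $z$ is $A$-adjacent to $y$ and $y'$, which are not $A$-adjacent to each other. Let $\xi$ take the values $1,-2,1$ at $y,z,y'$ and vanish elsewhere. Then $\xi^TA\xi=-2$ and $\xi^TB\xi\le8$. By \eqref{level}, we have $|\xi\cdot(b-a)|=|\xi\cdot a|/p\le(2+o(1))/p$. For small $s$, replacing $x$ by $x+s\xi$ therefore changes the objective by at most
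\[
\frac{s^2}{k}\left(-2+10p+\frac k2\cdot\frac{kp^2}{10}\left(\frac{4+o(1)}{pk}\right)^2\right)
=\frac{s^2}k\,(-1.2+o(1))<0,
\]
a contradiction.
\end{proof}

When we apply the lemma, we discard the points outside the support and call the equivalence classes \emph{clusters}. On a cluster, $a$ equals the weight of the cluster, so $b$ is constant too. Multiplying \eqref{level} by $1$ and summing over any set $Z$ gives the identity
\begin{equation}\label{count}
\sum_y x_y\big((1-p)d_A(y)+pd_B(y)\big)=c|Z|.
\end{equation}
If $c<1$, then \eqref{level} also gives $a+b<1/p$. Choosing greedily, we see that
\begin{equation}\label{greedy}
\text{every set of weight greater than $(j-1)/p$ contains a clean set of size $j$.}
\end{equation}

\subsection{Rigidity}

We use the following result of Glock and Sudakov \cite{GS}; see also \cite{KK}.

\begin{thm}\label{GS}
For every $\eps>0$ there is $\gamma>0$ with the following property. Suppose that each part of a multipartite graph has size at least $(1+\eps)D$ and average degree at most $D$, and that no vertex has more than $\gamma D$ neighbours in one part. Then some independent set meets every part.
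\end{thm}

Write $S\preceq S'$ if $S\setminus S'$ has weight $o(1)$. A triple $(L,I,J)\in\{A,B\}^3$ is \emph{frequent} at a role $v$ if $\Omega(k^2)$ ordered pairs of roles $(v',u)$ satisfy $(M_{vv'},M_{vu},M_{v'u})=(L,I,J)$.

\begin{lem}\label{rigid}
Let $x$ be a weighting with $\alpha,\beta\le1+o(1)$, and let $T$ be a set of $o(k)$ roles. After deleting points of total weight $o(k)$, we can find a role $v\notin T$ with the following properties.
\begin{enumerate}
\item If $\rho$ is the proportion of red edges at $v$, then $\rho a(y)+(1-\rho)b(y)=1+o(1)$ for almost every $y$.
\item If $(L,I,J)$ is frequent at $v$, then $N_J(y')\preceq N_I(y)$ for almost every $L$-edge $(y,y')$.
\end{enumerate}
\end{lem}

\begin{proof}
By Observation~\ref{pick}, we can place $T$ on a clean set whose neighbourhoods have total weight $o(k)$. Delete these neighbourhoods, and also all points with $a+b>k^{1/10}$. From now on all roles lie outside $T$. Define
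\[
m_v(y)=\frac1k\sum_{u\ne v}x(N_{M_{vu}}(y)),\qquad
w_{vv'}(y,y')=\frac1k\sum_{u\ne v,v'}x\big(N_{M_{v'u}}(y')\setminus N_{M_{vu}}(y)\big),
\]
and
\[
h_v(y)=\frac1k\sum_{v'\ne v}\ \sum_{y'\in N_{M_{vv'}}(y)}x_{y'}\min\{w_{vv'}(y,y'),1\}.
\]
Then $0\le h_v\le m_v$, and $m_v$ has average at most $1+o(1)$. Put
\[
\delta_v=\frac1k\sum_yx_y\big(\min\{(m_v(y)-1)^2,1\}+h_v(y)\big).
\]
A role with $\delta_v=o(1)$ has both required properties. So suppose that $\delta_v\ge\eps$ for all $v$, where $\eps>0$ is constant. We find a copy of $H$ by one step of the R\"odl nibble \cite{R}, followed by Theorem~\ref{GS}.

Fix $\lambda>0$ much smaller than $\eps$. Independently for each role, place it at $y$ with probability $\lambda x_y/k$, and otherwise leave it unplaced. Let $S_v$ be the set of points that are not $M_{vu}$-adjacent to the image of any placed role $u\ne v$. Let $e_{vv'}$ be the weight of the $M_{vv'}$-edges in $S_v\times S_{v'}$.

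We have $\Pr(y\in S_v)=(1+o(1))e^{-\lambda m_v(y)}$. Hence $\mathbb E\,x(S_v)\ge(e^{-\lambda}-o(1))k$, by Jensen's inequality. Given that $v'$ is unplaced, the probability that $y\in S_v$ and $y'\in S_{v'}$ is at most $(1+o(1))\exp(-\lambda m_v(y)-\lambda w_{vv'}(y,y'))$. Therefore
\[
\mathbb E\sum_{v'\text{ unplaced}}e_{vv'}\le(1-\lambda+o(1))\,k\sum_yx_y\,e^{-\lambda m_v(y)}\Big(m_v(y)-\frac\lambda2h_v(y)\Big).
\]
For $0\le h\le m$ we have
\[
e^{-\lambda m}\Big(m-\frac\lambda2h\Big)\le e^{-\lambda}\big(1+(1-\lambda)(m-1)\big)-\frac\lambda{10}\big(\min\{(m-1)^2,1\}+h\big).
\]
To see this, note that the first term on the right is the tangent to $me^{-\lambda m}$ at $m=1$. For $m\le1/\lambda$ this function has second derivative at most $-\lambda/e$, and $e^{-\lambda m}\ge1/e$. For larger $m$ it lies at least $m/2$ below the tangent. So the expectation above is at most $(1-\lambda+o(1))(e^{-\lambda}-\lambda\eps/10)k^2$.

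Changing the choice for one role changes $x(S_v)$ by $O(k^{1/10})$, and it changes the sum by $O(k^{6/5})$. By the bounded differences inequality, with high probability these quantities are within $o(k)$ and $o(k^2)$ of their expectations, for all $v$ simultaneously. Then every role $v$ satisfies
\begin{equation}\label{gain}
\sum_{v'\text{ unplaced}}\frac{e_{vv'}}{x(S_v)\,x(S_{v'})}\le1-\frac{\lambda\eps}{20}.
\end{equation}
With probability at least $1/2$, at most $3\lambda^2k$ placed roles conflict with other placed roles. Declare these roles unplaced, keeping the sets $S_v$ unchanged. This adds $O(\lambda^2)$ to the sum in \eqref{gain}, so the sum stays below $1-\lambda\eps/30$.

Now form a part for each unplaced role $v$, consisting of $\ell$ clones of points of $S_v$ in proportion to their weights, where $\ell$ is very large. Join clones in the parts of $v$ and $v'$ if their points are $M_{vv'}$-adjacent. Each part has average degree at most $(1-\lambda\eps/40)\ell$, and each clone has $O(k^{-9/10}\ell)$ neighbours in any one part. Theorem~\ref{GS} completes a copy of $H$, a contradiction.
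\end{proof}

\section{Almost monochromatic}\label{mono}

In this section we prove Theorem~\ref{thmA}, so we assume that $\nu=o(k)$.

\begin{claim}
We have $\nu\ge2$.
\end{claim}

\begin{proof}
Otherwise the blue edges form a star or a triangle. We can then order the roles so that each is joined to all later roles in a single colour, which we call its type. Suppose that $t$ of the first $k$ roles have type blue, and put $p=t/k$. A weighting that minimises $(1-p)\alpha+p\beta$ satisfies \eqref{level} with $c<1$.

Place the roles in order within its support. A role of type red takes an available point with least $a$, and the $A$-neighbourhood of this point becomes unavailable. A role of type blue does the same with $b$ and $B$. If the $i$th role takes $y$, where $i\le k$, then $y$ was available at all earlier steps. So the unavailable weight is now at most $(k-t)a(y)+tb(y)=ck<k$, and the process reaches a copy of $H$.
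\end{proof}

Fix a largest blue matching. Each of its edges has an end with at most one unmatched blue neighbour, since otherwise the matching could be enlarged. Let $U$ be the set of the other $\nu$ ends. Let $T$ consist of the matched roles together with the at most $\nu$ unmatched neighbours just mentioned. Then $|T|\le3\nu$. The roles outside $T$, which we call the \emph{core}, form a red clique, and all their blue edges go to $U$.

Suppose that $T$ has been placed and that $Z$ is $A$-independent. A point of $Z$ is \emph{closed} to a core role $v$ if it is $M_{uv}$-adjacent to the image of some $u\in T$. We can finish the embedding greedily provided that
\begin{equation}\label{finish}
\text{at most $|T|+|Z|-k-1$ points of $Z$ are closed to each core role.}
\end{equation}

We now choose the exchange rate. Put $q=\nu/k$ and $p_1=\sqrt{\nu/k}$. Define $g$ by $g(0)=0$ and
\[
g'(s)=\begin{cases}q,&s\le0,\\ \min\{p_1,\ q/(1-\nu s/10)\},&0\le s<10/\nu,\\ p_1,&s\ge10/\nu.\end{cases}
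\]
Let $x$ minimise $\alpha+g(\sigma)$, where $\sigma=\beta-\alpha$. Since $g(s)\le\max\{qs,s\}$, comparison with $x^0$ gives
\begin{equation}\label{less}
\alpha+g(\sigma)<1.
\end{equation}
With $p=g'(\sigma)$ we have $p\sigma-g(\sigma)\le10p_1$. Hence $c=\alpha+p\sigma\le1+o(1)$, and Lemma~\ref{compress} applies. Either $\sigma\le10$, or $p=p_1$ and $\beta\le c/p_1$. In both cases $\nu(\alpha+\beta)=o(k)$. By Observation~\ref{pick}, every set of weight $\Omega(k)$ contains a clean set of size $|T|$.

Let there be $N$ clusters. Denote their weights by $m_i$ and their values of $b$ by $b_i$. Then $\sum m_i^2=k\alpha$, so $N\alpha\ge k$. Summing \eqref{level} over the clusters gives
\begin{equation}\label{sum}
p\sum_ib_i=Nc-(1-p)k.
\end{equation}
We always take $Z$ to consist of representatives of distinct clusters, so that $d_A\le1$. A role of $T$ placed at $y$ then closes at most $\max\{1,d_B(y)\}$ points to any core role. It closes at most one point if it lies outside $U$.

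\begin{claim}
We have $\sigma\le1/5$.
\end{claim}

\begin{proof}
Suppose not, and put $q^*=1.01q$. On $[1/10,1/5]$ we have $g'\ge1.02q$, because $\nu\ge2$. By convexity, $g(\sigma)\ge q^*\sigma$ and $p\ge q^*$. Thus $(1-q^*)\alpha+q^*\beta<1$, by \eqref{less}.

Put $w=\sum b_i/k$. By \eqref{sum},
\[
kw=N\beta+\frac{1-p}p(N\alpha-k)\le N\beta+\frac{1-q^*}{q^*}(N\alpha-k)<\frac{N-(1-q^*)k}{q^*}.
\]
So $1.01\nu(w-1)<N-k$. Also $w\ge N\beta/k\ge\beta/\alpha\ge1.2$. Hence $d=1.001w$ satisfies $\nu(d-1)<N-k$.

Let $Z$ represent all the clusters. The average of $d_B$ is $w$, so the points with $d_B\le d$ have weight $\Omega(k)$. Place $T$ on a clean set of such points. At most $|T|+\nu(d-1)$ points are closed to each core role, so \eqref{finish} holds.
\end{proof}

In particular, $\beta\le1.2+o(1)$.

\begin{claim}
We have $N\le k$.
\end{claim}

\begin{proof}
Suppose that $N\ge k+1$. If $c\le0.99$, call every cluster \emph{heavy}. Otherwise call a cluster heavy if $m_i\ge0.98$. The other clusters have $pb_i>0.01$, so their total weight is $o(k)$. Define the \emph{cost} of a point as the weight of its $B$-neighbours in heavy clusters. The cost of a cluster is the weighted average of the costs of its points.

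We show that there are $\pi_i\in[0,1]$ with sum $k+1$ for which the $\pi$-weighted sum of the costs is at most $1.8k$. If $c\le0.99$, take $\pi_i=(1+1/k)m_i$.

Otherwise start with $\pi_i=m_i(2-m_i)$. Here $\pi_i\le1.02m_i$ for heavy clusters and $\pi_i\le2m_i$ for the others. A pair with one end of each kind is counted twice in $k\beta$ and only once in the costs. So the total cost is at most $1.02k\beta$. If $\sum\pi_i>k+1$, scale down. If not, then by \eqref{less} the shortfall is
\[
1+k(\alpha-1)\le1+\nu\big(\max\{0,1-\beta\}+o(1)\big).
\]
We make it up by increasing the $\pi_i$ arbitrarily, at a cost of at most $c/p\le(1+o(1))k/\nu$ per unit. As $\nu\ge2$, the total is at most
\[
\big(1.02\beta+\max\{0,1-\beta\}+1/2+o(1)\big)k\le1.8k.
\]

Let $Z$ consist of a cheapest point from each of the $k+1$ cheapest clusters. The sum of $x_yd_B(y)$ over the heavy clusters is at most $1.8k$. Hence the points with $d_B\le1$ have weight $\Omega(k)$. Placing $T$ on a clean set of them gives \eqref{finish}.
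\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
As $N\le k$, we have $\alpha\ge1$. By \eqref{less} it follows that $\sigma<0$, $p=q$ and $c<1$. Put $j=k+1-N$ and $\Delta=k-\sum b_i$. By \eqref{sum}, $\Delta>(j-1)/q$, and so $j\le\nu$.

If $\Delta<k/100$, then $j<\nu$. If in addition some cluster has $b_i>k/10$, we leave that cluster unrepresented, increasing $j$ by $1$ and $\Delta$ by $b_i$. So $j\le\nu$, and we are in one of two situations:
\begin{enumerate}
\item[(a)] $\Delta\ge k/100$;
\item[(b)] $(j-1)/q<\Delta<k/100$, all clusters are to be represented, and all $b_i\le k/10$.
\end{enumerate}

Choose the $k+1-j$ representatives so as to minimise $e_B(Z)$. Since $\sum_yx_y(1-d_B(y))=\Delta$, the points with $d_B=0$ weigh at least $\Delta$. Let $y$ be such a point, in a cluster with representative $z$. Then $z$ is isolated in $B[Z]$, for otherwise we could replace it by $y$. So a blue edge can be placed on $y$ and $z$, and its two ends together close only the point $z$.

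In (a), take a clean set of $|T|-j$ such points. Use $j$ of them, with their representatives, for $j$ edges of the matching. Use the others for the rest of $T$.

In (b), use \eqref{greedy} to find a clean set of $j$ such points, and place $j$ edges of the matching as before. The neighbourhoods of the $2j$ occupied points weigh at most $2(k/10+2)+2(j-1)/q<k/4$. The points with $d_B\le1$ weigh more than $k/2$. So we can place the rest of $T$ on a clean set of points with $d_B\le1$ that avoids these neighbourhoods.

In both situations at most $|T|-j$ points are closed to each core role, which is \eqref{finish}.
\end{proof}

\section{Almost bipartite}\label{bip}

In this section we prove Theorem~\ref{thmB}. We assume that $\nu=\Omega(k)$ and that some role lies in $o(k^2)$ odd triangles. The two neighbourhoods of this role give a partition $\{X,Y\}$ of the roles, with $|X|\le|Y|$, that has $o(k^2)$ \emph{wrong} edges. These are the blue edges inside a part and the red edges across.

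Choose $\eta=o(1)$ with $\eta\ge k^{-1/2}$ so that at most $\eta k$ roles lie in more than $\eta k$ wrong edges. Move these roles from $X\cup Y$ to a set $T$. If $|X|=o(k)$, we also require $|X|\le\eta k$ and move all of $X$ to $T$. Thus $|T|\le2\eta k$, and $X$ is either empty or of size $\Omega(k)$.

Put $q=\eta^{1/20}$. Let $x$ minimise $(1-q)\alpha+q\beta$ subject to $\beta\le1+q$. The minimum is less than $1$, so $\alpha\le1+2q$. If $\beta=1+q$, then $\alpha<1-q^2$. Otherwise Lemma~\ref{compress} applies with $p=q$ and $c<1$. All points below lie in the support of $x$. Put $K=k+\lfloor q^2k/2\rfloor$.

\begin{claim}\label{Z0}
There is an $A$-independent set $Z_0$ with $e_B(Z_0)=O(k)$ and
\[
\min\{K,\ (2-\alpha)k-k^{2/3}\}\le|Z_0|\le K.
\]
If $X\ne\emptyset$, we can also ensure that $K-|Z_0|=o(qk)$ and that all but $o(k)$ edges of $B[Z_0]$ are isolated edges.
\end{claim}

\begin{proof}
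Delete the points with $a>2$, and apply Lemma~\ref{random} to $A$ with $\pi=2-a$, computed after the deletion. The resulting set has expected size at least $(2-\alpha)k$. Its size has variance $O(k)$, because the pairs of points with intersecting $A$-neighbourhoods weigh at most $4k$. It spans $O(k)$ $B$-edges in expectation. The inequalities of Chebyshev and Markov give the first assertion, after we discard any points in excess of $K$.

Suppose that $X\ne\emptyset$, and apply Lemma~\ref{rigid} to $x$ and $T$. The role $v$ lies in $X\cup Y$, so it has $\Omega(k)$ edges of each colour, and $(B,A,B)$ is frequent at $v$. By the first property in the lemma, the $B$-edges that survive its deletion weigh $k-o(k)$. Hence the deleted $B$-edges weigh $o(k)$, and $\beta=1+o(1)$. It follows that $\alpha-1<q(\alpha-\beta)\le o(q)$, which gives $K-|Z_0|=o(qk)$.

By the second property, $N_B(y')\preceq N_A(y)$ for almost every surviving $B$-edge $(y,y')$. The exceptional and deleted edges contribute $o(k)$ edges to $B[Z_0]$ in expectation. Any other edge $(y,y')$ can be continued to a path $y\,y'\,y''$ of surviving points of $Z_0$ only if $y''\in N_B(y')\setminus N_A(y)$. By Lemma~\ref{random} with $r=3$, the expected number of such paths is $o(k)$. Markov's inequality finishes the proof.
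\end{proof}

Among the $A$-independent sets of size at most $K$, let $Z$ maximise
\[
|Z|-\tfrac q2e_B(Z)-q^{-2}|Z_0\setminus Z|,
\]
and write $F=B[Z]$. Comparison with $Z_0$ gives $|Z_0\setminus Z|=O(q^3k)$. Deleting a point cannot increase the expression. So $F$ has maximum degree at most $D=4q^{-3}$, and the points outside $Z_0$ have degree at most $2/q$. If $X\ne\emptyset$, then $|Z\setminus Z_0|=o(qk)$, so all but $o(k)$ edges of $F$ are isolated edges.

The next claim disposes of $T$, and of any shortfall in $|Z|$.

\begin{claim}\label{partial}
We can embed a set of $o(k)$ roles containing $T$, and delete some points of $Z$, so that the following hold.
\begin{enumerate}
\item There are at least as many unoccupied points in $Z$ as unplaced roles.
\item Every role placed in $Z$ belongs to $Y$. Every role placed outside $Z$ occupies a point that forms a clean pair with each unoccupied point of $Z$.
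\item The number of unplaced roles of $X$ is even.
\end{enumerate}
\end{claim}

\begin{proof}
The third condition is arranged by moving one more role from $X$ to $T$ if necessary. We may do this after fixing the number $j$ below.

If $|Z|\ge k+q^2k/4$, place $T$ on an independent set of $F$. Delete these points and their neighbours from $Z$. This removes at most $(D+1)|T|=o(q^2k)$ points, so we are done.

Suppose that $|Z|<k+q^2k/4$. Then $\beta\ne1+q$, since otherwise $|Z_0|=K$. So we have clusters. No point can be added to $Z$ with profit, so every $y$ has $d_A(y)=1$ or $d_B(y)\ge2/q$. For $i=0,1$, let $V_i$ be the set of points with $d_A=1$ and $d_B=i$. The bracket in \eqref{count} equals $1-q$ on $V_0$, equals $1$ on $V_1$, and is at least $1+q$ elsewhere. Hence
\[
x(V_0)>\frac{k-|Z|}q\qquad\text{and}\qquad x(V_0\cup V_1)\ge\frac k3.
\]

Put $j=\max\{0,k+1-|Z|\}\le qx(V_0)+1$. We choose a clean set consisting of $j$ points of $V_0$ and $|T|$ further points of $V_0\cup V_1$, no two of which have a common neighbour in $Z$ in either sense.

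If $x(V_0)\ge\sqrt q\,k$, Observation~\ref{pick} provides all of them inside $V_0$. Otherwise choose the first $j$ by \eqref{greedy}. Choose the others one at a time, avoiding the neighbourhoods of the earlier points and of their neighbours in $Z$. These neighbourhoods weigh at most $3(j+|T|)/q=o(k)$.

For each of the first $j$ points $y$, take a new blue edge $uv$ with $v\in Y$. Take $u\in X$ if $X\ne\emptyset$, and $u\in Y$ otherwise. Place $u$ at $y$, and place $v$ at the $A$-neighbour of $y$ in $Z$.

Next place each $u\in T$ at one of the other points $y$, and let $z$ be the $A$-neighbour of $y$ in $Z$. If $y$ has no $B$-neighbour in $Z\setminus\{z\}$, delete $z$. If it has one, say $z'$, take a new role $v\in Y$. Place $v$ at $z$ if $uv$ is blue and at $z'$ if $uv$ is red, and delete the other point.

In each step we choose $v$ to be joined in red to all roles already placed at $F$-neighbours of the points of $Z$ involved. This excludes at most $2D\eta k=o(k)$ roles. There are $\Omega(k)$ disjoint blue edges of the required kind, so the choices can be made. Each of the first $j$ steps uses two roles and one point of $Z$. Every later step uses equally many roles and points. This gives the first condition, and the second holds by construction.
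\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Delete the surplus points of $Z$. If $X\ne\emptyset$, then all but $o(k)$ of the unoccupied points lie in unoccupied components of $F$ of order at most two. By the parity condition, some union $Z_X$ of these components has exactly one point for each unplaced role of $X$. If $X=\emptyset$, put $Z_X=\emptyset$.

Map the unplaced roles of $X$ bijectively onto $Z_X$, and those of $Y$ onto the other unoccupied points. Since $Z$ is $A$-independent, the only possible conflicts are blue edges inside $X$ or $Y$ that land on edges of $F$. Choose the bijections so as to minimise the number of conflicts. We finish with the switching argument of Sauer and Spencer \cite{SS}.

Any conflict involves a role $v$ that was placed in this last step, at some point $z$. Choose another such role $v'$ in the same part, at a point $z'$, subject to three conditions.
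\begin{itemize}
\item The point $z'$ is not an $F$-neighbour of $z$.
\item No $F$-neighbour of $z'$ holds a blue neighbour of $v$.
\item No $F$-neighbour of $z$ holds a blue neighbour of $v'$.
\end{itemize}
These exclude $O(D\eta k)=o(k)$ of the $\Omega(k)$ candidates. Interchanging $v$ and $v'$ reduces the number of conflicts. Hence there are no conflicts, and we have a copy of $H$.
\end{proof}

\section{Middle range}\label{mid}

In this section we prove Theorem~\ref{thmC}. We assume that every role lies in $\Omega(k^2)$ triangles of each parity.

Then both colours have $\Omega(k^2)$ edges, and so $\Omega(k)$ roles have $\Omega(k)$ edges of each colour. Hence, for some constant $\gamma>0$, every red--blue forest of stars on at most $\gamma k$ vertices embeds greedily in $H$. Call a set of points \emph{simple} if its non-clean pairs of distinct points are all single and form a forest of stars covering at most $\gamma k$ points. A simple set of size $k+1$ contains a copy of $H$, so no such set exists.

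\subsection{The two graphs almost coincide}

We start with two general claims. Write $r(y)=x(N_A(y)\cup N_B(y))$.

\begin{claim}\label{clean}
Suppose that $x$ has total weight at most $k$ and that $\sum x_y(2-r(y))\ge k-o(k)$. Then the total weight is $k-o(k)$, and $r=1+o(1)$ almost everywhere. Moreover, there is a random clean set $Z_0$ with $\Pr(y\in Z_0)\le x_y$ for all $y$, such that $|Z_0|=k-o(k)$ with probability $1-o(1)$.
\end{claim}

\begin{proof}
Clean sets have at most $k$ points, so Lemma~\ref{random} gives $\sum x_y/r(y)\le k$. Since $1/r=2-r+(1-r)^2/r$, it follows that $\sum x_y(1-r(y))^2/r(y)=o(k)$. Hence $\sum x_y|1-r(y)|=o(k)$, which gives the first two assertions. For the third, apply Lemma~\ref{random} with $\pi=\min\{1,1/r\}$. The resulting set has expected size $k-o(k)$, and its size never exceeds $k$.
\end{proof}

\begin{claim}\label{stars}
There are no clean sets $Z_0$ and $W$, with $|Z_0|=k-o(k)$ and $|W|=\Omega(k)$, that have no double pair and only $O(k)$ single pairs between them.
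\end{claim}

\begin{proof}
Suppose that there are. By discarding half of $W$, we may assume that each of its points lies in at most $C$ of the single pairs, for a constant $C$. Fix a small $\eps>0$. Since the harmonic series diverges, there is $\Lambda=O(1)$ such that at most $\eps k/\Lambda$ points of $Z_0$ lie in more than $\Lambda$ of these pairs. Delete those points.

We can now greedily choose $\lceil2\eps k/\Lambda\rceil$ points of $W$ whose neighbourhoods in $Z_0$ are disjoint. Adding them to $Z_0$ gives a simple set with more than $k$ points.
\end{proof}

Apply Lemma~\ref{rigid} to $x^0$, obtaining a role $v$.

\begin{claim}\label{inside}
After exchanging the colours if necessary, $N_B(y)\preceq N_A(y)$ for almost every $y$.
\end{claim}

\begin{proof}
The second property in Lemma~\ref{rigid} also holds with $y$ and $y'$ interchanged, and we use this freely.

Suppose first that $v$ has $o(k)$ edges of one colour, say blue. Then $a=1+o(1)$ almost everywhere. As both parities occur often, $(A,A,A)$ and $(A,A,B)$ are frequent. So $N_B(y')\preceq N_A(y)\preceq N_A(y')$ for almost every $A$-edge $(y,y')$. The claim follows.

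Now suppose that $v$ has $\Omega(k)$ edges of each colour. By symmetry, we may assume that $\Omega(k^2)$ blue edges join its red neighbourhood to its blue neighbourhood. Then $(B,A,B)$ and $(A,B,B)$ are frequent. In particular,
\begin{equation}\label{BAB}
N_B(y')\preceq N_A(y)\quad\text{for almost every $B$-edge $(y,y')$.}
\end{equation}
The odd triangles at $v$ make one of $(B,B,B)$, $(B,A,A)$ and $(A,A,B)$ frequent.

In the first case, almost every $B$-edge satisfies $N_B(y)\preceq N_B(y')\preceq N_A(y)$. In the second case, almost every $B$-edge satisfies $N_B(y')\preceq N_A(y)\preceq N_A(y')$. Either statement suffices, since the conclusion is trivial at points with $b=o(1)$.

In the third case, almost every $A$-edge satisfies $N_B(y)\preceq N_B(y')\preceq N_A(y)$. It remains to consider the points with $a(y)=o(1)$. By \eqref{BAB}, almost every $B$-edge $(y,y')$ from such a point has $b(y')=o(1)$. These edges weigh $o(k)$, so almost all of these points have $b(y)=o(1)$.
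\end{proof}

\begin{claim}\label{single}
The single pairs have weight $o(k)$ with respect to $x^0$.
\end{claim}

\begin{proof}
Let $x$ be the restriction of $x^0$ to the points that satisfy Claim~\ref{inside}. Then $r\le a+o(1)$, so Claim~\ref{clean} applies. The non-clean pairs have weight $k+o(k)$.

Suppose that the double pairs weigh only $k-\Omega(k)$. Then, with probability $\Omega(1)$, the points that form no double pair with $Z_0$ weigh $\Omega(k)$. By Markov's inequality, we may also assume that a set of these points of weight $\Omega(k)$ has $d_A+d_B=O(1)$, and that $|Z_0|=k-o(k)$. Observation~\ref{pick} gives a clean set $W$ of $\Omega(k)$ such points, contradicting Claim~\ref{stars}.

So the double pairs weigh at least $k-o(k)$ with respect to $x$, and hence with respect to $x^0$. The claim follows because $x^0$ has $\alpha,\beta<1$.
\end{proof}

\subsection{End of the proof}

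Put $M=(A+B)/2$ and $f(x)=2\sum_yx_y-x^TMx$, so that $f(x^0)>k$. Let $x^1$ maximise $f$ subject to $0\le x\le x^0$. Then $f(x^1)>k$, and $Mx^1\le1$ on the support of $x^1$. Write $M(y,Z)=\sum_{z\in Z}M(y,z)$.

The local search in the next claim is of the kind used by Lov\'asz \cite{L} and Favaron \cite{F}.

\begin{claim}
The support of $x^1$ contains a set $Z^*$ of $k+1$ points whose non-clean pairs of distinct points form a matching of single pairs.
\end{claim}

\begin{proof}
Let $x^2$ maximise $f$ among the non-negative vectors supported inside the support of $x^1$. Let $V_2$ be its support. Then $Mx^2=1$ on $V_2$, so $x^2$ has total weight $f(x^2)>k$.

Let $Z\subseteq V_2$ be a smallest set maximising $|Z|-\sum M(y,z)$, where the sum runs over the unordered pairs of distinct points of $Z$. Every $z\in Z$ has $M(z,Z\setminus\{z\})<1$, so $Z$ has the required structure. Every $y\in V_2$ has $M(y,Z)\ge1$. Therefore
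\[
|Z|=\sum_{z\in Z}(Mx^2)(z)=\sum_yx^2_yM(y,Z)>k.
\]
Take any $k+1$ points of $Z$.
\end{proof}

The matching in $Z^*$ may be too large for $Z^*$ to be simple. We repair this by comparing $Z^*$ with a random clean set.

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Claim~\ref{single}, we may apply Claim~\ref{clean} to $x^1$. Each $y\in Z^*$ has $\mathbb E\,M(y,Z_0)\le(Mx^1)(y)\le1$. So we can fix a clean set $Z_0$ of size $k-o(k)$ with
\begin{equation}\label{last}
\sum_{y\in Z^*}M(y,Z_0)\le k+o(k).
\end{equation}

Any subset of $Z^*$ contains a clean set of at least half its size. By Claim~\ref{stars}, all but $o(k)$ points of $Z^*$ therefore form a double pair with a point of $Z_0$. Call $y\in Z^*$ \emph{tame} if it forms a double pair with some $z(y)\in Z_0$ and clean pairs with the rest of $Z_0$. By \eqref{last}, all but $o(k)$ points of $Z^*$ are tame. Moreover, the remaining points lie in only $o(k)$ non-clean pairs with $Z_0$.

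Suppose that $\Omega(k)$ tame points share their image $z(y)$ with another tame point. Choose a set $S$ of them with $\Omega(k)\le|S|\le\gamma k$ and $|z(S)|\le|S|/2$. Then $(Z_0\setminus z(S))\cup S$ is simple and has more than $k$ points, which is impossible.

Consequently, all but $o(k)$ points $y\in Z^*$ are tame and have the property that $z(y)$ forms clean pairs with all of $Z^*\setminus\{y\}$. Replace every such $y$ by $z(y)$. We obtain $k+1$ points whose non-clean pairs form a matching of $o(k)$ single pairs. This set is simple, which is the final contradiction.
\end{proof}

\section{Concluding remarks}\label{end}

Theorem~\ref{main} leaves finitely many cases of Conjecture~\ref{conj}. The construction in the introduction meets the conjectured bound exactly when $t=5$, so a proof for every $k$ would have no room to spare at $k+1=10$.

Like the conjecture, our theorem uses the bound $(1-1/k)n^2/2$. This can be slightly larger than the number of edges of the Tur\'an graph when $k$ does not divide $n$.

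\begin{prob}
For large $k$, is it enough that $G_r$ and $G_b$ each have more edges than the $k$-partite Tur\'an graph on $n$ vertices?
\end{prob}

It is also natural to allow more colours. The proof of Lemma~\ref{rigid} adapts to any fixed number of them, but our exchange argument compares only two parameters.

\begin{prob}
Fix $s\ge3$ and let $k$ be large. Do $s$ graphs on the same $n$ vertices, each with more than $(1-1/k)n^2/2$ edges, contain every $s$-colouring of $K_{k+1}$?
\end{prob}

\end{document}
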